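# Gluing pseudoholomorphic quilted disks with one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ma'u's gluing theorem for pseudoholomorphic quilted disks, including surjectivity of the gluing map. All four kinds of breaking are handled by one contraction on one fixed Banach space. Its fixed point is unique in a $C^0$-ball, so no decay estimates on the necks are needed. The only result on holomorphic curves that we quote is local elliptic regularity, with its compactness statement.

## 1. Introduction

Ma'u's theorem [Ma, Theorem 1] identifies regular broken configurations with ends of one-dimensional moduli spaces of quilted disks. It is the gluing result behind the $A_\infty$ functors of [MWW].

**Previous proofs.** Ma'u's proof, the only one I know for quilted disks, follows Floer's scheme [Fl], which is also the usual one for unquilted curves [AD, MS, Pa, Sch]. One preglues, builds right inverses on spaces that vary with the gluing length $R$, bounds them uniformly, and applies Newton iteration. Surjectivity is a second problem: a solution that is Gromov-close to the broken curve must be shown to be Sobolev-close to a preglued one. This is usually deduced from uniform exponential decay on long necks. See [Ma, §5.7], and [Pa, §B.11] and [FOOO, §7] for the harder nodal case. A different route [Si] intersects Hilbert manifolds of boundary values. It requires constructing these manifolds and proving that they converge in $C^1$.

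**What is new.** We prove the full theorem, and also injectivity of the gluing map, by combining two observations.

1. Add one trivial strip to the glued quilt for each node. A slow rotation identifies maps on this union with maps on the broken quilt. The glued equation becomes a small perturbation of the broken one, on the same Banach space, and the only operator we invert is the one that is invertible by hypothesis.
2. The equation is affine in first derivatives. So the estimate comparing two maps needs only one of them to be $W^{1,p}$-small, and the other need only be $C^0$-small. The inequality that gives existence therefore gives uniqueness among all $C^0$-close solutions.

| Step in [Ma] | Here |
|---|---|
| Three pregluings and their error estimates (§§5.1–5.2) | One change of variables |
| Three approximate inverses, uniform bounds (§§5.3–5.4) | Not needed |
| Quadratic estimate, uniform Sobolev constants (§5.5, App. A) | A three-term identity (Lemma 2) |
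| Dimension counts (§5.6) | Immediate from the contraction |
| Sobolev estimates for surjectivity, exponential decay (§5.7, App. B) | $C^0$-closeness suffices |

**Credit.** The rotation is a form of the gluing and anti-gluing of Hofer, Wysocki and Zehnder (see [FFGW]). Its linear version is familiar from the excision principle for the index, in a form I know as Mrowka's (see [Ch]). Solving coupled equations on the unglued pieces with slowly varying cutoffs goes back at least to [HT]. Lemma 2 is a one-sided form of Floer's quadratic estimate, and Lemma 1 is standard. The contribution is the proof assembled from these devices, in particular its use of $C^0$-uniqueness.

## 2. Setting and statement

We use the definitions of [Ma, §§2–4] and recall what is needed. Put $I=[0,1]$ and fix $p>2$. All symplectic manifolds and Lagrangians are compact.

### 2.1 Solutions

A *solution* on a quilt with data $(j,J,Y)$ is a map $u$ that satisfies the boundary and seam conditions and $(du-Y)^{0,1}=0$. Its energy is $E(u)=\int e(u)$, where $e(u)=\frac12|du-Y|^2\,\mathrm{dvol}$.

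We freely *fold*. Near a seam, the maps on the two sides form one map into a product, with a Lagrangian boundary condition. All strips have width one, so a whole end folds to a map $f$ from a half-strip into a product $M$. There the equation is Floer's,
$$\partial_sf+J_t(f)\big(\partial_tf-X_{H_t}(f)\big)=0,\qquad f(s,0)\in\Lambda_0,\quad f(s,1)\in\Lambda_1, \tag{1}$$
and $e(f)=|\partial_sf|^2\,ds\wedge dt$. The $s$-independent solutions are the generalized intersections, which we call *chords*. They are nondegenerate, hence finite in number.

For each chord $x$ fix a smooth family of charts $\phi_t$ of $M$ onto a ball $B$, with $\phi_t(x(t))=0$ and with $\phi_0(\Lambda_0)$, $\phi_1(\Lambda_1)$ linear. In terms of $w=\phi_t(f)$, the operator in (1) is
$$\partial_sw+J(t,w)\partial_tw+b(t,w)=D_xw+N_x(w),\qquad b(t,0)=0, \tag{2}$$
where $D_x$ is its linearization at $w=0$.

We quote one result, [MS, Theorems B.4.1 and B.4.2], applied to graphs.

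**(E)** *Consider $(df-Y)^{0,1}=0$ with smooth data on an open subset of the closed half-plane, with a Lagrangian boundary condition. Solutions of class $W^{1,p}_{\rm loc}$ are smooth. If $f_n$ are solutions for data converging in $C^\infty_{\rm loc}$, and $df_n$ is locally bounded in $L^p$, then a subsequence converges in $C^\infty_{\rm loc}$.*

It applies at seams too, since they are real analytic and so fold holomorphically. The following consequences are standard (compare [RS]); we prove them in §6.

**Lemma 1.**

(i) *For each $\eta>0$ there is $\hbar>0$ such that, if $f$ solves (1) on $[-1,1]\times I$ with $E(f)<\hbar$, then $f(0,\cdot)$ is uniformly within $\eta$ of a chord.*

(ii) *A finite-energy solution $f$ of (1) on a half-strip converges to a chord, and $\phi_t(f)\in W^{2,p}$ far along the strip.*

A solution is *regular* if its linearized operator is onto $L^p$. This operator acts on variations of the domain parameter together with $W^{1,p}$ variations of the map. For a regular solution in a moduli space with superscript $0$ it is bijective, except that for a Floer trajectory $v$ its kernel is the line $\mathbb R\,\partial_sv$.

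### 2.2 The theorem

Let $L_{AB}$ be a Lagrangian correspondence from $M_A$ to $M_B$, and let $\underline L_0,\dots,\underline L_d$ be generalized Lagrangian submanifolds of $M_A$. Let $x_0$ be a chord for $(\underline L_0\#L_{AB},\underline L_d\#L_{AB})$, and $x_i$ a chord for $(\underline L_{i-1},\underline L_i)$.

As in [Ma], $\mathcal M_{d,0}$, $\mathcal M_d$ and $\widetilde{\mathcal M}_1$ denote the moduli spaces of quilted disks, disks and Floer trajectories. Put $\mathcal M=\mathcal M_{d,0}(x_0,\dots,x_d)$. Its points are pairs consisting of a parameter $r$ in the open multiplihedron $\mathcal R^{d,0}$ and a finite-energy solution on the quilt over $r$.

**Theorem.** *Suppose given regular elements of the spaces in one of the following lists, where $y$ and $y_i$ are chords for the relevant ends.*

1. $\mathcal M_{d-e+1,0}(x_0,\dots,x_i,y,x_{i+e+1},\dots,x_d)^0$ *and* $\mathcal M_e(y,x_{i+1},\dots,x_{i+e})^0$, *where* $2\le e\le d$ *and* $0\le i\le d-e$.
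2. $\mathcal M_k(x_0,y_1,\dots,y_k)^0$ *and* $\mathcal M_{d_i,0}(y_i,\mathbf x^i)^0$ *for* $1\le i\le k$, *where* $\mathbf x^1,\dots,\mathbf x^k$ *divide* $(x_1,\dots,x_d)$ *into consecutive blocks of lengths* $d_i\ge1$.
3. $\mathcal M_{d,0}(x_0,\dots,x_{i-1},y,x_{i+1},\dots,x_d)^0$ *and* $\widetilde{\mathcal M}_1(y,x_i)^0$, *where* $1\le i\le d$.
4. $\widetilde{\mathcal M}_1(x_0,y)^0$ *and* $\mathcal M_{d,0}(y,x_1,\dots,x_d)^0$.

*Then there are $R_0$ and a map $g:(R_0,\infty)\to\mathcal M$ with these properties.*

(a) *$g$ is continuous, and each $g(R)$ is regular and lies in the one-dimensional part $\mathcal M^1$.*

(b) *$g(R)$ Gromov converges to the given configuration as $R\to\infty$.*

(c) *Every point of $\mathcal M$ in a sufficiently small Gromov neighbourhood of the configuration lies in the image of $g$.*

(d) *$g$ is injective.*

Parts (a)–(c) are Ma'u's theorem, with case 1 indexed as in [Ma, §4.6]. In case 2 we take $k\ge2$, since $k=1$ is case 4.

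### 2.3 A common description of the four cases

Let $\Sigma$ be the disjoint union of the given domains, and $u$ the given solution on $\Sigma$. In cases 3 and 4 we fix a parametrization $v$ of the trajectory.

A *node* is a pair of ends that are to be joined. We parametrize them by $[0,\infty)\times I$ and $(-\infty,0]\times I$. They carry the same equation (1) and have the same limit, denoted $y$. Let $S_R$ be the quilt obtained by cutting these ends at $|s|=R$ and joining the cuts.

Let $\rho$, in a vector space $P$, be a local coordinate on the product of the parameter spaces of the pieces, centred at the given point. The construction of the families and the consistency of the perturbation data [Ma, §§3, 4.1] give the following for small $\rho$ and large $R$.

**(F1)** $S_R$ is identified with the quilt over a point $r(\rho,R)\in\mathcal R^{d,0}$. In cases 1 and 2, $(\rho,e^{-R})$ are the gluing coordinates near the facet. In cases 3 and 4, $r(\rho,R)$ is the point with coordinate $\rho$, and the point $(s,t)$ in the domain of $v$ becomes the point $(s\pm2R,t)$ in the end of the quilted disk.

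**(F2)** The data on $S_R$ come from data $(j,J,Y)_{\rho,R}$ on $\Sigma$ that give equation (1) outside a fixed compact set. As smooth functions of $\rho$ and of the points of domain and target, these data depend continuously on $R\le\infty$ in $C^\infty$. At $R=\infty$ they are the data of the pieces.

In case 2 the admissible lengths are really $R+a_i(\rho)$. As in [Ma, §5.1], we shift the coordinates on the ends to make them all equal to $R$. This does not affect regularity. It composes the linearized operator with a map $(\rho,\xi)\mapsto(\rho,\xi+c_\rho\,\partial_su)$, where $c_\rho$ is a function of $s$ supported on the ends, linear in $\rho$ and eventually constant. That map is an automorphism by Lemma 1(ii).

In this notation, a sequence $(r_n,u_n)$ in $\mathcal M$ *Gromov converges* to the configuration [Ma, §4.6] if:

- $r_n=r(\rho_n,R_n)$ with $\rho_n\to0$ and $R_n\to\infty$;
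- viewed on $S_{R_n}$, the maps $u_n$ converge to $u$ uniformly on compact subsets of $\Sigma$;
- $E(u_n)\to E(u)$.

The Gromov neighbourhood $U_\epsilon$ of [Ma, §4.7] imposes these conditions to within $\epsilon$, with $R\ge-\log\epsilon$, on subsets that exhaust $\Sigma$ as $\epsilon\to0$. So a sequence with $n$th term in $U_{1/n}$ Gromov converges. For (c) it therefore suffices to prove:

**(c′)** *Every sequence in $\mathcal M$ that Gromov converges to the configuration eventually lies in the image of $g$.*

Below, $C$ denotes constants independent of $R$, and $o(1)$ denotes functions of $R$ alone that tend to $0$ as $R\to\infty$.

## 3. The equation on the broken quilt

### 3.1 A chart that is affine on the ends

Let $V=u^*TM$, taken patch by patch. A *logarithm along $u$* is a smooth family of maps $\lambda_z$, from a neighbourhood of $u(z)$ to $V_z$, with $\lambda_z(u(z))=0$ and $d\lambda_z(u(z))=\mathrm{id}$. At boundary points we require $\lambda_z$ to send the Lagrangian into its tangent space. Local examples are
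$$\lambda_z(q)=d\phi(u(z))^{-1}\big(\phi(q)-\phi(u(z))\big), \tag{3}$$
where $\phi$ is a chart that flattens the Lagrangian. The conditions are convex, so logarithms can be patched by partitions of unity in $z$.

Choose a logarithm on each patch. In a folded collar of each seam, standard on the ends, interpolate from the product of these to a logarithm that respects the seam condition. Then, far along each folded end, interpolate to (3) with $\phi=\phi_t$.

The rule $\xi=\lambda(u')$ now identifies quilt maps $u'$ uniformly close to $u$ with uniformly small sections $\xi$ of $V$ that satisfy the linearized boundary and seam conditions. We write $u'=u_\xi$, and include these conditions in the definition of $W^{1,p}(V)$. Far along an end, trivialize $V$ by $d\phi_t$. Then
$$\phi_t(u_\xi)=w_0+\xi,\qquad\text{where } w_0:=\phi_t(u)\in W^{2,p}.$$

The patches are disks with boundary punctures, so they carry a nowhere vanishing vector field $\nu$ equal to $\partial_s$ on the ends. (It need not be tangent to the boundary.) A $(0,1)$-form is determined by its value on $\nu$. Hence the equation for $u_\xi$ with data $(j,J,Y)_{\rho,R}$ is the vanishing of
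$$F_R(\rho,\xi)=d\lambda\big((du_\xi-Y)(\nu)+J\,(du_\xi-Y)(j\nu)\big)\in L^p(V).$$
Far along an end with limit $x$, this equals $(D_x+N_x)(w_0+\xi)$.

In cases 1 and 2 put $\mathbb X=P\oplus W^{1,p}(V)$. In cases 3 and 4 choose a point $z_*$ in the folded domain of $v$ and a linear form $\ell$ on $V_{z_*}$ with $\ell(\partial_sv(z_*))\ne0$. Let $\mathbb X\subset P\oplus W^{1,p}(V)$ be the hyperplane
$$\ell(\xi(z_*))=0. \tag{4}$$
In every case, the hypothesis of the theorem gives that
$$D:=dF_\infty(0):\mathbb X\to L^p(V)\quad\text{is an isomorphism.}$$

We use the norm $\|\xi\|=\|\xi\|_\infty+\|\xi\|_p+\|d\xi\|_p$, which on $\Sigma$ is equivalent to the $W^{1,p}$ norm. For $\zeta=(\rho,\xi)$ put $\|\zeta\|=|\rho|+\|\xi\|$ and $\|\zeta\|_\infty=|\rho|+\|\xi\|_\infty$.

### 3.2 The one-sided estimate

**Lemma 2.** *Let $Q(w)=A(z,w)\,dw+b(z,w)$ act on functions with values in a ball about $0$. Let $Q'$ be its linearization at $0$. Then*
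$$\|Q(w)-Q(w')-Q'(w-w')\|_p\le C\big(\|w\|_\infty+\|w'\|\big)\,\|w-w'\|,$$
*where $C$ depends only on bounds for $\partial_wA$ and $\partial_w^2b$, and not on the domain.*

*Proof.* Put $h=w-w'$ and suppress $z$. The expression on the left is
$$\big(A(w)-A(0)\big)dh+\big(A(w)-A(w')\big)dw'+\big(b(w)-b(w')-\partial_wb(0)h\big).$$
Pointwise it is at most $C\big(|w||dh|+|h||dw'|+(|w|+|w'|)|h|\big)$. Take $L^p$ norms. ∎

The operator $F_R$ has this form on the ends, where $dw_0$ is bounded. It also has this form on finitely many compact coordinate pieces, folded where necessary, that cover the rest of $\Sigma$. On those pieces we treat $\rho$ as additional constant components of $w$.

By (F2) the coefficients converge as $R\to\infty$, and they are independent of $R$ outside a compact set. So $dF_R(0)\to D$ in operator norm, and for $\|\zeta\|_\infty,\|\zeta'\|_\infty$ small we obtain
$$\begin{gathered}\|F_R(0)\|_p=o(1),\\ \|F_R(\zeta)-F_R(\zeta')-D(\zeta-\zeta')\|_p\le C\big(\|\zeta\|_\infty+\|\zeta'\|+o(1)\big)\|\zeta-\zeta'\|.\end{gathered} \tag{5}$$

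## 4. The equation on the glued quilt

### 4.1 Rotation

Let $Z$ consist of one strip $\mathbb R\times I$ for each node, carrying that node's equation (1). It has the constant solution $y$. We identify maps on $\Sigma$ with maps on $S_R\sqcup Z$.

Let $\Omega_R\subset\Sigma$ be the part $|s|\ge R/2$ of the nodal ends. Since $w_0\in W^{1,p}$,
$$\big\|w_0|_{\Omega_R}\big\|=o(1). \tag{6}$$
At each node use the coordinate $\sigma=s-R$ on the first end and $\sigma=s+R$ on the second. A function on $\Omega_R$ is then a pair $w=(w_1,w_2)$, with $w_1$ defined for $\sigma\ge-R/2$ and $w_2$ for $\sigma\le R/2$. The quilt $S_R$ consists of $\Sigma\setminus\Omega_R$ and one *middle strip* $|\sigma|\le R/2$ for each node.

Fix a smooth function $\theta$ equal to $0$ on $(-\infty,-\frac14]$ and to $\pi/2$ on $[\frac14,\infty)$. Put $\alpha=\cos\theta(\sigma/R)$ and $\beta=\sin\theta(\sigma/R)$, and define
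$$O_R(w_1,w_2)=(\alpha w_1+\beta w_2,\ -\beta w_1+\alpha w_2).$$
We regard the first entry as a function on the middle strip and the second as a function on $Z$. A product is read as zero where its cutoff vanishes. The inverse is
$$O_R^{-1}(f,k)=(\alpha f-\beta k,\ \beta f+\alpha k).$$

Both maps preserve the linear boundary conditions. Both are bounded, uniformly in $R$, for each of the norms $\|\cdot\|_\infty$, $\|\cdot\|_p$ and $\|\cdot\|$. Since $D_y$ is translation invariant, $D_yO_R-O_RD_y$ is a matrix with entries $\pm\alpha',\pm\beta'$. Hence
$$\|(O_R^{-1}D_yO_R-D_y)w\|_p\le CR^{-1}\|w\|_p. \tag{7}$$

For $\|\xi\|_\infty$ small and $R$ large, define a map $\Gamma_R(\xi)$ on $S_R\sqcup Z$ by
$$\Gamma_R(\xi)=\begin{cases}u_\xi&\text{on }\Sigma\setminus\Omega_R,\\ \phi_t^{-1}\big(O_R(w_0+\xi)\big)&\text{on the middle strips and on }Z.\end{cases}$$
The second formula equals $u_\xi$ near the two edges of each middle strip, so the formulas fit together. As $O_R$ is invertible, $\Gamma_R$ is a chart for the $W^{1,p}$ quilt maps on $S_R\sqcup Z$.

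Regard $u$ as a map on $S_R$ with jumps at the cuts, and put $d_R(u')=\sup_{S_R}\operatorname{dist}(u',u)$. By (6),
$$d_R(\Gamma_R(\xi))\le C\|\xi\|_\infty+o(1). \tag{8}$$
Conversely, let $u'$ be a $W^{1,p}$ quilt map on $S_R$ with limits $x_0,\dots,x_d$ and with $d_R(u')$ small. Put $\xi=\lambda(u')$ off $\Omega_R$ and $\xi=O_R^{-1}(\phi_t(u'),0)-w_0$ on $\Omega_R$. Then $\xi\in W^{1,p}(V)$, and
$$\Gamma_R(\xi)=(u',y),\qquad\|\xi\|_\infty\le C\,d_R(u')+o(1). \tag{9}$$

Finally, define $G_R(\rho,\xi)\in L^p(V)$ by
$$G_R(\rho,\xi)=\begin{cases}F_R(\rho,\xi)&\text{on }\Sigma\setminus\Omega_R,\\ O_R^{-1}(D_y+N_y)\big(O_R(w_0+\xi)\big)&\text{on }\Omega_R.\end{cases}$$
This is the Cauchy–Riemann operator of $S_R\sqcup Z$ in the chart $\Gamma_R$, followed by a linear isomorphism of $L^p$ spaces. In particular, **$G_R(\rho,\xi)=0$ if and only if $\Gamma_R(\xi)$ is a solution for the parameter $r(\rho,R)$.**

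### 4.2 The contraction

**Proposition 3.** *There are $\delta>0$ and $R_0$ such that, for $R>R_0$, the map $G_R$ has exactly one zero $\zeta_R\in\mathbb X$ with $\|\zeta_R\|_\infty\le\delta$. The map $R\mapsto\zeta_R\in\mathbb X$ is continuous, $\|\zeta_R\|\to0$ as $R\to\infty$, and $dG_R(\zeta_R):\mathbb X\to L^p(V)$ is an isomorphism.*

*Proof.* The difference $G_R-F_R$ vanishes off $\Omega_R$. On $\Omega_R$ it equals $K_R(w_0+\xi)$, where
$$K_R(w)=(O_R^{-1}D_yO_R-D_y)w+O_R^{-1}N_y(O_Rw)-N_y(w).$$
We have $K_R(0)=0$. By (7), and Lemma 2 applied to (2),
$$\|K_R(w)-K_R(w')\|_p\le C\big(R^{-1}+\|w\|_\infty+\|w'\|\big)\|w-w'\|.$$
Together with (6), this shows that both estimates in (5) hold with $G_R$ in place of $F_R$.

Put $T_R=\mathrm{id}-D^{-1}G_R$. We can therefore choose $\delta$ and $R_0$ so that, for $R>R_0$, we have $\|T_R(0)\|<\delta/2$ and
$$\|T_R\zeta-T_R\zeta'\|\le\tfrac12\|\zeta-\zeta'\|\qquad\text{whenever }\|\zeta\|_\infty\le\delta\text{ and }\|\zeta'\|\le\delta. \tag{10}$$
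Thus $T_R$ is a contraction of the ball $\|\zeta\|\le\delta$. Its fixed point $\zeta_R$ satisfies $\|\zeta_R\|\le2\|T_R(0)\|=o(1)$. Taking $\zeta'=\zeta_R$ in (10) shows that there is no other fixed point in the larger set $\|\zeta\|_\infty\le\delta$.

Inequality (10) also gives $\|dT_R(\zeta_R)\|\le\frac12$. So $dG_R(\zeta_R)=D(\mathrm{id}-dT_R(\zeta_R))$ is invertible.

For fixed $\zeta$, the map $R\mapsto G_R(\zeta)\in L^p$ is continuous. Indeed, $R$ enters only through the data in (F2), through cutoffs, and through translations, and translations act strongly continuously on $W^{1,p}$ and $L^p$. By (10) once more,
$$\|\zeta_R-\zeta_{R'}\|\le2\|T_R\zeta_{R'}-T_{R'}\zeta_{R'}\|\to0\quad\text{as }R\to R'.\qquad∎$$

## 5. Proof of the theorem

Write $\zeta_R=(\rho_R,\xi_R)$ and define
$$g(R)=\big(r(\rho_R,R),\,u_R\big),\qquad u_R=\Gamma_R(\xi_R)|_{S_R}.$$
The map $u_R$ is a solution, smooth by (E). Its limits are $x_0,\dots,x_d$, because $W^{1,p}$ functions vanish at infinity. The next step shows that its energy is finite, so that $g(R)\in\mathcal M$.

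### (b) Gromov convergence

We have $\rho_R\to0$, and $d_R(u_R)\to0$ by (8). It remains to compare energies.

On an end or neck, a solution $f$ has $e(f)=\tilde f^*\varpi$. Here $\tilde f(s,t)=(t,f(s,t))$, and $\varpi=\omega-dH\wedge dt$ with the convention $\omega(\cdot,X_{H_t})=dH_t$. In the coordinates $(t,w)\in I\times B$ around a chord, $\varpi$ is closed and restricts to zero on the linear spaces $\{i\}\times\phi_i(\Lambda_i)$, $i=0,1$. The Poincaré homotopy formula for $(t,w)\mapsto(t,\tau w)$ therefore gives a primitive $\kappa$ that restricts to zero on these spaces and satisfies $|\kappa|\le C|w|$.

Fix a compactly supported cutoff $\chi$ on $\Sigma$, equal to $1$ on so large a set that elsewhere $u$, and $u_R$ for large $R$, lie in these charts. Increase $R_0$ accordingly. For $f=u$ on $\Sigma$, and for $f=u_R$ on $S_R$, Stokes' theorem gives
$$E(f)=\int\chi\,e(f)+\int d\chi\wedge\tilde f^*\kappa.$$
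There is no term at infinity. The boundary term at $s$ is at most $C\int_I|w|(1+|\partial_tw|)\,dt$, which tends to zero along a sequence $|s|\to\infty$ because $w\in W^{1,p}$.

The right side involves only the compact support of $\chi$, where $u_R\to u$ in $W^{1,p}$ and the data converge. So $E(u_R)$ is finite and tends to $E(u)$.

### (a) Continuity and dimension

In a local trivialization of the family near a given $R'$, the map $u_R$ is composed with diffeomorphisms that stretch the necks by $2(R-R')$ and are translations outside a compact set. These act strongly continuously on $W^{1,p}$, as do the cutoffs and translations in $\Gamma_R$. Since $\zeta_R$ is continuous, $g$ is continuous in the $W^{1,p}$ topology, and by (E) also in $C^\infty_{\rm loc}$.

Up to isomorphisms, $dG_R(\zeta_R)$ is a direct sum of two operators. One lives on $Z$. The other is the linearized operator at $g(R)$, restricted to a hyperplane in its domain. In cases 1 and 2 the hyperplane consists of the variations that fix $R$. In cases 3 and 4 it is the linearization of (4), as $z_*\notin\Omega_R$ for large $R$.

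By Proposition 3 both summands are bijective. So the full linearized operator at $g(R)$ is surjective with one-dimensional kernel. Thus $g(R)$ is regular and lies in $\mathcal M^1$.

### (c′) Surjectivity

Let $(r(\rho_n,R_n),u_n)$ Gromov converge to the configuration.

*Step 1: normalization in cases 3 and 4.* For small real $h$ put
$$\psi(h)=\ell\big(\lambda_{z_*}(v(z_*+h))\big),$$
where $z_*+h$ denotes translation in $s$. Then $\psi(0)=0$ and $\psi'(0)\ne0$. The functions defined in the same way from $u_n$ converge uniformly to $\psi$, so they have zeros $h_n\to0$. Replace $R_n$ by $R_n\pm h_n/2$, with the sign from (F1). This preserves Gromov convergence and arranges $\ell(\lambda_{z_*}(u_n(z_*)))=0$.

*Step 2: $d_{R_n}(u_n)\to0$.* Let $\eta>0$ be less than a quarter of the distance between any two distinct chords of the same end. Take $\hbar$ from Lemma 1(i). Let $K\subset\Sigma$ be the compact set left by removing $|s|>T$ from all ends. Choose $T$ so that, outside $K$, the equation is (1), the energy of $u$ is less than $\hbar$, and $u$ is within $\eta$ of its limits.

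On $K$ the maps $u_n$ converge uniformly with bounded energy, hence weakly in $W^{1,2}$. The energy density is a nonnegative quadratic function of the derivative, with uniformly convergent coefficients. So $\liminf E(u_n|_K)\ge E(u|_K)$. Since $E(u_n)\to E(u)$, the energy of $u_n$ outside $K$ is less than $\hbar$ for large $n$.

By Lemma 1(i), each slice $u_n(s,\cdot)$ at distance at least $1$ from $K$ is within $\eta$ of a chord. By continuity this chord is constant along each neck and each end of $S_{R_n}$. By convergence at $|s|=T+1$, it is the corresponding limit of $u$. On the rest of $S_{R_n}$ we have uniform convergence. Hence $d_{R_n}(u_n)\le2\eta$ for large $n$.

*Step 3: uniqueness.* By Lemma 1(ii), each $u_n$ is of class $W^{1,p}$. We need no bound on its norm. By (9) and Step 2,
$$(u_n,y)=\Gamma_{R_n}(\xi_n)\quad\text{with}\quad\|\xi_n\|_\infty\to0.$$
By Step 1, $(\rho_n,\xi_n)\in\mathbb X$. It is a zero of $G_{R_n}$, since $u_n$ and $y$ are solutions. For large $n$, Proposition 3 gives $(\rho_n,\xi_n)=\zeta_{R_n}$. So the $n$th term of the sequence is $g(R_n)$.

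### (d) Injectivity

In cases 1 and 2, $R$ is determined by $r(\rho_R,R)$. Case 4 is symmetric to case 3, so consider case 3.

If no increase of $R_0$ makes $g$ injective, then $g(R_n)=g(R_n')$ for some $R_n'>R_n\to\infty$. Put $h_n=2(R_n'-R_n)$. By (8), $v(z+h_n)\to v(z)$ for every $z$. Since $v$ depends on $s$ and has a limit at $+\infty$, this forces $h_n\to0$.

The functions $h\mapsto\ell(\lambda_{z_*}(u_{R_n}(z_*+h)))$ vanish at $0$ and at $h_n$. By (E) they converge to $\psi$ in $C^1$. Rolle's theorem gives $\psi'(0)=0$, a contradiction. Increasing $R_0$ does not affect (a)–(c). ∎

## 6. Proof of Lemma 1

(i) We show that solutions $f_n$ on $[-1,1]\times I$ with $E(f_n)\to0$ subconverge to a chord in $C^\infty_{\rm loc}((-1,1)\times I)$.

Let $m_n=\max(1-|s|)|df_n|$, attained at $z_n$, and put $c_n=|df_n(z_n)|$. Suppose that $m_n\to\infty$ along a subsequence. The maps $z\mapsto f_n(z_n+z/c_n)$ have gradient of norm $1$ at the origin, and at most $2$ on the part $|z|\le m_n/2$ of their domains. By (E), after bounded shifts they subconverge to a nonconstant holomorphic plane or half-plane. But $\int|\partial_sf|^2$ is scale invariant, so it vanishes for the limit. This is a contradiction.

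Thus $m_n$ is bounded. By (E) a subsequence converges to a solution with $\partial_sf=0$, which is a chord.

(ii) Apply this to translates of $f$. There are finitely many chords, so $f$ converges to one of them, and $w=\phi_t(f)$ tends to zero with all derivatives.

Write $D_x=\partial_s+\mathcal A$. Nondegeneracy says that the ordinary differential operator $\mathcal A$ is injective on paths satisfying the boundary conditions. So on each slice, (2) gives
$$\|w\|_{W^{1,2}(I)}\le C\|\mathcal Aw\|_{L^2(I)}\le C\|\partial_sw\|_{L^2(I)}+C\|w\|_{L^\infty(I)}\|w\|_{W^{1,2}(I)}.$$
For large $|s|$ the last term is absorbed, and finite energy gives $w\in L^2$.

Choose an integer $m$ with $p(1-4/m)\ge2$. On each unit square, Sobolev embedding and interpolation give
$$\|w\|_{C^2}\le C\|w\|_{W^{4,2}}\le C\|w\|_{L^2}^{1-4/m}\,\|w\|_{W^{m,2}}^{4/m}.$$
The $W^{m,2}$ norms are bounded, so $\|w\|_{C^2}^p\le C\|w\|_{L^2}^2$ on each square. Summing over the squares gives $w\in W^{2,p}$. ∎
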